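# Singular and maximal Radon transforms: A short proof

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

0\. Introduction

Part 1. Background and preliminaries

1. Moving a transported measure
2. Markov semigroups and positive operators

Part 2. Geometric theory

3. Three curvature conditions
4. Their equivalence
5. Words and their minors

Part 3. Analytic theory

6. Statements and reduction to dyadic averages
7. The smoothing estimate
8. The semigroup; $L^2$ estimates
9. The $L^p$ estimates
10. Complements and remarks

## 0. Introduction

This paper gives a short, self-contained proof of the theorem of Christ, Nagel, Stein and Wainger [8] that singular and maximal Radon transforms of finite type are bounded on $L^p$. The proof uses no lifting, no nilpotent group, no metric adapted to the operator, and no Calderón-Zygmund decomposition.

Informally the result is as follows. Let $\gamma_t(x)=\gamma(x,t)$ be a smooth family of local diffeomorphisms of $\mathbb R^n$, indexed by small $t\in\mathbb R^k$, with $\gamma_0$ the identity. Given a Calderón-Zygmund kernel $K$ and a cut-off function $\psi$, put

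$$Tf(x)=\psi(x)\,\mathrm{pv}\!\int_{|t|\le a}f(\gamma_t(x))K(t)\,dt, \tag{0.1}$$

$$Mf(x)=\sup_{0<r<a}r^{-k}\Big|\psi(x)\int_{|t|\le r}f(\gamma_t(x))\,dt\Big|. \tag{0.2}$$

Under a curvature condition, $T$ is bounded on $L^p$ for $1<p<\infty$, and $M$ for $1<p\le\infty$. These are Theorems 11.1 and 11.2 of [8], and Theorems 6.1 and 6.2 below.

*The curvature condition.* It has three principal forms.

(i) $(\mathcal C_{\mathfrak g})$: the vector fields in the expansion $\gamma_t\sim\exp(\sum t^\alpha X_\alpha/\alpha!)$ satisfy Hörmander's bracket condition.

(ii) $(\mathcal C_J)$: some $n\times n$ Jacobian minor of $(t^1,\dots,t^n)\mapsto\gamma_{t^n}\circ\dots\circ\gamma_{t^1}(x)$ has a nonzero Taylor series.

(iii) $(\mathcal C_M)$: no submanifold of positive codimension is invariant to infinite order.

Our analysis uses only (ii). The equivalence of the three is a substantial part of [8], so we give a short proof of it too. No result of [8] is assumed.

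*Background.* Earlier results treated the translation-invariant case (see Stein and Wainger [20]), nilpotent groups (Christ [7], Ricci and Stein [16]), and nonvanishing rotational curvature (Phong and Stein [15]). In general there are two difficulties. A smoothing estimate must be made uniform over all points and scales, and one must then pass from $L^2$ to $L^p$.

In [8] both are met by lifting to free vector fields, which supply dilations and a space of homogeneous type. Greenblatt [10] avoided lifting in codimension one. Street [22] and Stein and Street [19] avoided it in general, within a larger multi-parameter theory. They use instead Carnot-Carathéodory balls, the scaling maps of a quantitative Frobenius theorem [21], the associated singular integral theory, and results from [8].

*Methods used.* Two devices replace all of this geometry. We have not seen either applied to the problem before.

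The first is a counting argument. Consider any composition of maps $\gamma_{t^i}^{\pm1}$. A Taylor coefficient of order at most $m$ of one of its Jacobian minors involves at most $n+m$ of the factors, and the other factors can be deleted because $\gamma_0$ is the identity. So beyond a fixed length, adding a factor produces no new coefficients of these orders. Taylor's theorem and Cramer's rule then give the smoothing estimate at all points and scales at once.

The second is to let $\gamma$ generate its own Littlewood-Paley theory. A quadratic form modelled on

$$\int\|f\circ\gamma_t-f\|_2^2\,|t|^{-k-\varepsilon}\,dt$$

defines a symmetric Markov semigroup, whose maximal and square functions are controlled by martingale inequalities. The spectral theorem then does the work of the Fourier transform.

The remaining ideas are known.

- Passing to high powers of $S^*S$ and studying transported measures is due to Christ [7]; see also [16], [8]. Our integration by parts is the kind familiar from Malliavin calculus.
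- The quantity $\Lambda$ of Section 5 is an analogue of the volume polynomial of [14].
- The semigroup inequalities are due to Stein [18], using Rota's construction [17]. They serve a similar purpose in dimension-free estimates such as [3].
- Section 9 follows the bootstrapping method of [13] and [9], also used in [19], in the a priori form associated with Christ and Carbery (see [5]).
- Section 4 is close in spirit to Baouendi, Ebenfelt and Rothschild [1], who studied iterated Segre mappings using formal ranks and a formal version of Nagano's theorem [12].

*Organization of the paper.* Part 1 proves the general facts we need. Part 2 treats curvature and obtains the uniform estimate; a reader content with hypothesis $(\mathcal C_J)$ may omit Section 4. Part 3 proves the theorems. Beyond standard calculus and measure theory, we quote only the spectral theorem, the Riesz-Thorin theorem (including its version for the spaces $L^p(\ell^q)$ [2]), and the martingale inequalities stated in Section 2.

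## Part 1. Background and preliminaries

### 1. Moving a transported measure

We begin with the standard sublevel set estimate (see [7], [6]).

LEMMA 1.1. *Let $h$ be a real $C^l$ function on a compact interval, with $l\ge1$ and $|h^{(l)}|\ge c>0$. Then $E=\{|h|\le\eta\}$ has measure at most $C_l(\eta/c)^{1/l}$.*

*Proof.* If $|E|>0$, choose $s_0<\dots<s_l$ in $E$ with gaps at least $|E|/l$. The divided difference $\sum_ih(s_i)\prod_{j\ne i}(s_i-s_j)^{-1}$ is a value of $h^{(l)}/l!$. Hence $c/l!\le(l+1)\eta\,(l/|E|)^l$. □

We write $\|\Phi\|_{\rm Lip}$ for the sum of $\sup|\Phi|$ and the Lipschitz constant of $\Phi$.

PROPOSITION 1.2. *Given $A$, $d$ and $m\ge1$, there exist $\rho\in(0,\frac12)$ and $C$ with the following property. Let $F(\tau,u)$ be a smooth map from the unit ball of $\mathbb R^d\times\mathbb R$ to $\mathbb R^n$, satisfying*

$$g\,\partial_uF=\sum_{i=1}^dg_i\,\partial_{\tau_i}F. \tag{1.1}$$

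*Assume that the real functions $g,g_i$ have $C^{m+1}$ norms at most $A$, and that $|\partial_\tau^\beta g(0,0)|=1$ for some $|\beta|\le m$. Then for $0<u\le\rho$, every bounded Borel $f$, and every Lipschitz $\Phi$ supported in $|\tau|\le\rho$,*

$$\Big|\int\big[f(F(\tau,u))-f(F(\tau,0))\big]\Phi(\tau)\,d\tau\Big|\le Cu^{1/(3m)}\|\Phi\|_{\rm Lip}\sup|f|. \tag{1.2}$$

*Proof.* Let $l=|\beta|$. The homogeneous polynomial $v\mapsto(v\cdot\nabla_\tau)^lg(0,0)$ has a coefficient of modulus at least $1$. So it has modulus at least $2c$ at some unit vector $v$, where $c=c(d,m)>0$. By the $C^{m+1}$ bound we can fix $\rho$ so that $|(v\cdot\nabla_\tau)^lg|\ge c$ when $|\tau|,|u|\le\rho$. Lemma 1.1 on lines parallel to $v$ gives

$$\big|\{|\tau|\le\rho:|g(\tau,u)|\le\eta\}\big|\le C\eta^{1/m}\qquad(0<\eta\le1,\ |u|\le\rho). \tag{1.3}$$

If $l=0$ this holds because the set is empty for $\eta<c$.

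Since (1.2) is a bound for the total variation of a measure, we may assume $f\in C^1$. Normalize $\sup|f|=\|\Phi\|_{\rm Lip}=1$. Let $w=\chi(g/\eta)$, where $\chi$ is smooth, vanishes on $[-\frac12,\frac12]$, and equals $1$ outside $[-1,1]$. By (1.1) and integration by parts,

$$\frac d{du}\int f(F)\,w\Phi\,d\tau=\int f(F)\Big[\Phi\,\partial_uw-\sum_i\partial_{\tau_i}\Big(\frac{wg_i\Phi}g\Big)\Big]d\tau=O(\eta^{-2}).$$

By (1.3), inserting $w$ changes $\int f(F)\Phi\,d\tau$ by $O(\eta^{1/m})$. So the left side of (1.2) is $O(\eta^{1/m}+u\eta^{-2})$. Take $\eta=u^{1/3}$. □

### 2. Markov semigroups and positive operators

Let $\mathcal F_0\subset\mathcal F_1\subset\cdots$ be $\sigma$-fields on a probability space. Put $\varphi_l=\mathbb E[\varphi\mid\mathcal F_l]$ and $\varphi_{-1}=0$. The inequalities of Doob and Burkholder (see [4], [18, Ch. IV]) state that

$$\Big\|\sup_l|\varphi_l|\Big\|_p+\Big\|\Big(\sum_{l\ge0}|\varphi_l-\varphi_{l-1}|^2\Big)^{1/2}\Big\|_p\le C_p\|\varphi\|_p,\qquad1<p<\infty. \tag{2.1}$$

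The following consequence is from [18]. We include its proof.

PROPOSITION 2.1. *Let $\{P_r\}_{r\ge0}$ be a semigroup of Markov kernels on a ball $B\subset\mathbb R^n$, self-adjoint on $L^2(B)$. Given $r_0>r_1>\dots>0$, put $D_0=P_{r_0}$ and $D_l=P_{r_l}-P_{r_{l-1}}$ for $l\ge1$. Then for $1<p<\infty$,*

$$\Big\|\sup_l|P_{r_l}f|\Big\|_p+\Big\|\Big(\sum_l|D_lf|^2\Big)^{1/2}\Big\|_p\le C_p\|f\|_p,$$

*where $C_p$ depends only on $p$.*

*Proof.* Let $(Z_r)$ be the Markov process with transition operators $P_{r/2}$ and with $Z_0$ uniformly distributed on $B$. By self-adjointness it is stationary and reversible. Let $\mathcal F_l$ be generated by $\{Z_r:r\ge r_l\}$, and let $\varphi=f(Z_0)$. Reversibility and the Markov property give

$$\varphi_l=(P_{r_l/2}f)(Z_{r_l}),\qquad\mathbb E[\varphi_l\mid Z_0]=(P_{r_l}f)(Z_0).$$

Conditional expectation contracts $L^p(\ell^\infty)$ and $L^p(\ell^2)$, so the result follows from (2.1). □

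LEMMA 2.2. *Let $1<p\le2$ and $q=2p/(p+1)$, so that $1<q<p$. Suppose finitely many linear operators $E_j$ satisfy $|E_jf|\le G_j|f|$, where the $G_j$ are positive linear operators with*

$$\|G_j\|_{L^1\to L^1}\le A,\qquad\big\|\max_jG_j|f|\big\|_p\le\kappa\|f\|_p.$$

*Then $(f_j)\mapsto(E_jf_j)$ has norm at most $(A\kappa)^{1/2}$ on $L^q(\ell^2)$.*

*Proof.* The norm on $L^1(\ell^1)$ is at most $A$. The norm on $L^p(\ell^\infty)$ is at most $\kappa$, since $|E_jf_j|\le G_j(\max_i|f_i|)$. Interpolate at the midpoint. □

## Part 2. Geometric theory

### 3. Three curvature conditions

Let $\gamma$ be a $C^\infty$ map from a neighborhood of $(x_0,0)\in\mathbb R^n\times\mathbb R^k$ to $\mathbb R^n$, with $\gamma_0(x)\equiv x$.

Expanding $f\circ\gamma_t\sim\sum t^\alpha\mathcal U_\alpha f$ defines a formal series $\mathcal U=\sum t^\alpha\mathcal U_\alpha$ of differential operators, with $\mathcal U_0=I$. Write

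$$X=\log\mathcal U=\sum_{\alpha\ne0}t^\alpha X_\alpha/\alpha!.$$

Since $\mathcal U$ is multiplicative, $e^{lX}(fg)=(e^{lX}f)(e^{lX}g)$ for $l=0,1,2,\dots$. On both sides the coefficient of each $t^\alpha$ is a polynomial in $l$. Comparing the terms linear in $l$ shows that each $X_\alpha$ is a derivation, that is, a vector field. By Taylor's formula for flows, the identity $\mathcal U=e^X$ is equivalent to $\gamma_t\sim\exp(\sum t^\alpha X_\alpha/\alpha!)$. So these are the vector fields of [8]. Let $\mathfrak g$ be the real Lie algebra they generate.

Put $\Gamma^0=x_0$ and

$$\Gamma^l(\tau)=\gamma_{t^l}\circ\dots\circ\gamma_{t^1}(x_0),\qquad\tau=(t^1,\dots,t^l)\in\mathbb R^{lk}.$$

A submanifold $\Sigma\ni x_0$, possibly a point, is *invariant to infinite order* if for every $l$,

$$\operatorname{dist}(\gamma_t(x),\Sigma)=O\big((|x-x_0|+|t|)^l\big)\quad\text{as }(x,t)\to(x_0,0)\text{ in }\Sigma\times\mathbb R^k.$$

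*Definition* 3.1. At $x_0$, the family $\gamma$ satisfies

- $(\mathcal C_{\mathfrak g})$ if the space $\mathfrak g(x_0)=\{Y(x_0):Y\in\mathfrak g\}$ is all of $\mathbb R^n$;
- $(\mathcal C_J)$ if some $n\times n$ minor of $\partial\Gamma^n/\partial\tau$ has a nonzero Taylor series at $\tau=0$;
- $(\mathcal C_M)$ if no submanifold of positive codimension is invariant to infinite order.

THEOREM 3.2 ([8, Th. 8.8]). *These three conditions are equivalent.*

We write $(\mathcal C)$ for any one of them.

### 4. Their equivalence

*Proof that $(\mathcal C_{\mathfrak g})\Rightarrow(\mathcal C_J)$.* We replace functions of $\tau$ by their Taylor series at $0$, and compute ranks over the field of fractions of $\mathbb R[[\tau]]$. Let $d_l$ be the rank of $\partial\Gamma^l/\partial\tau$, with $d_0=0$. Setting $t^{l+1}=0$ shows that $d_l\le d_{l+1}\le n$. Hence $d_l=d_{l+1}$ for some $l\le n$. It suffices to show that $d_l=n$ for this $l$.

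Write $\Gamma=\Gamma^l$, let $\mathbb F$ be the corresponding field, and let $E\subset\mathbb F^n$ be the span of the columns $\partial_{\tau_i}\Gamma$. Let $\mathfrak h$ be the space of smooth vector fields $Y$ near $x_0$ with $Y\circ\Gamma\in E$. By the chain rule, $Y\in\mathfrak h$ exactly when there is a derivation $\widetilde Y=\sum a_i\partial_{\tau_i}$, with $a_i\in\mathbb F$, such that

$$(Yf)\circ\Gamma=\widetilde Y(f\circ\Gamma)\quad\text{for all smooth }f.$$

This relation passes to commutators, so $\mathfrak h$ is a Lie algebra.

Consider the $t$-dependent vector fields $W_i(t)=(D_x\gamma_t)^{-1}\partial_{t_i}\gamma_t$ (compare [8, §9.3]). The Jacobian matrix of $\Gamma^{l+1}=\gamma_t\circ\Gamma$ is the invertible matrix $D_x\gamma_t(\Gamma)$ times

$$\big(\partial\Gamma/\partial\tau,\ W_1(t)\circ\Gamma,\ \dots,\ W_k(t)\circ\Gamma\big).$$

The latter matrix therefore has rank $d_{l+1}=d_l$. Choose columns $e_1,\dots,e_{d_l}$ of $\partial\Gamma/\partial\tau$ forming a basis of $E$. Then

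$$e_1\wedge\dots\wedge e_{d_l}\wedge(W_i(t)\circ\Gamma)=0.$$

The $e$'s do not involve $t$, so every Taylor coefficient in $t$ of $W_i$ belongs to $\mathfrak h$.

Now $\partial_{t_i}(f\circ\gamma_t)=W_i(t)(f\circ\gamma_t)$. Thus, as formal series in $t$,

$$W_i=(\partial_{t_i}e^X)e^{-X}=\int_0^1e^{sX}(\partial_{t_i}X)e^{-sX}\,ds=\sum_{\nu\ge0}\frac{(\operatorname{ad}X)^\nu\,\partial_{t_i}X}{(\nu+1)!}.$$

If $\alpha_i\ge1$, the coefficient of $t^\alpha/t_i$ is a nonzero multiple of $X_\alpha$ plus a linear combination of iterated commutators of fields $X_\beta$ with $|\beta|<|\alpha|$. By induction on $|\alpha|$, every $X_\alpha$ lies in $\mathfrak h$. Hence $\mathfrak g\subset\mathfrak h$.

Finally take $Y_1,\dots,Y_n\in\mathfrak g$ independent at $x_0$. The determinant of the vectors $Y_i\circ\Gamma\in E$ has a nonzero constant term, so $\dim E=n$. □

*Proof that $(\mathcal C_J)\Rightarrow(\mathcal C_M)$.* Suppose $\Sigma$ has positive codimension and is invariant to infinite order. For small $\tau$ let $y\in\Sigma$ be a point nearest to $\Gamma^{l-1}$. Then $|y-x_0|=O(|\tau|)$ and

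$$\operatorname{dist}(\Gamma^l,\Sigma)\le C\operatorname{dist}(\Gamma^{l-1},\Sigma)+\operatorname{dist}(\gamma_{t^l}(y),\Sigma).$$

By induction, $\operatorname{dist}(\Gamma^n,\Sigma)$ vanishes to infinite order at $\tau=0$. Take a smooth $f$ vanishing on $\Sigma$ near $x_0$, with $df(x_0)\ne0$. Then $f\circ\Gamma^n$ has zero Taylor series. So the nonzero formal row vector $df\circ\Gamma^n$ annihilates $\partial\Gamma^n/\partial\tau$, and $d_n<n$. □

*Proof that $(\mathcal C_M)\Rightarrow(\mathcal C_{\mathfrak g})$.* Suppose $d=\dim\mathfrak g(x_0)<n$. Choose $V_1,\dots,V_d\in\mathfrak g$ whose values form a basis of $\mathfrak g(x_0)$. For small $v\in\mathbb R^d$, the map

$$\Psi(v)=\exp(v_dV_d)\circ\dots\circ\exp(v_1V_1)(x_0)$$

parametrizes a $d$-dimensional submanifold $\Sigma$. For smooth $f$,

$$\partial_v^\beta(f\circ\Psi)(0)=V_1^{\beta_1}\cdots V_d^{\beta_d}f(x_0). \tag{4.1}$$

Let $f$ vanish on $\Sigma$. We claim that $Y_1\cdots Y_lf(x_0)=0$ for all $Y_i\in\mathfrak g$. This is clear for $l=0$. If it holds for $l-1$, the expression is symmetric in $Y_1,\dots,Y_l$, because exchanging neighbors changes it by a term of length $l-1$. It is also multilinear, and vanishes when $Y_1(x_0)=0$. So it depends only on the vectors $Y_i(x_0)$. We may therefore take the $Y_i$ from among the $V$'s, in increasing order, and the claim follows from (4.1).

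Each $\mathcal U_\alpha$ is a noncommutative polynomial in the $X_\beta$. By the claim and (4.1), all Taylor coefficients of $f(\gamma_t(\Psi(v)))$ at $(v,t)=(0,0)$ vanish. Applying this to a set of defining functions of $\Sigma$ shows that $\Sigma$ is invariant to infinite order. □

### 5. Words and their minors

Assume $(\mathcal C_J)$ at $x_0$. It is convenient to make $\gamma$ global. Replace it by

$$x+\chi_1(x)\chi_2(t)(\gamma_t(x)-x),$$

where the smooth cut-off functions $\chi_1,\chi_2$ take values in $[0,1]$ and equal $1$ near $x_0$ and $0$ respectively. This changes nothing near $(x_0,0)$. If $\chi_2$ has small enough support, then $\|D_x\gamma_t-I\|\le\frac12$ everywhere. Each $\gamma_t$ is now a diffeomorphism of $\mathbb R^n$, and $\gamma_t^{\pm1}(x)-x$ is smooth with compact support in $(x,t)$. We write

$$U_sf=f\circ\gamma_s.$$

*Definition* 5.1. A *word* of length $l$ is a map

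$$\Gamma(x,\tau)=\gamma_{t^l}^{e_l}\circ\dots\circ\gamma_{t^1}^{e_1}(x),\qquad e_i=\pm1,\quad\tau=(t^1,\dots,t^l).$$

A *minor* of $\Gamma$ is a function $J=\det(\partial_{\tau_{\xi_1}}\Gamma,\dots,\partial_{\tau_{\xi_n}}\Gamma)$, where $\tau_{\xi_1},\dots,\tau_{\xi_n}$ are scalar coordinates of $\tau$.

By $(\mathcal C_J)$ and continuity, there are $m\ge1$, $c>0$, a ball $\Omega$ centered at $x_0$, a minor $J$ and a multi-index $|\beta|\le m$ such that

$$|\partial_\tau^\beta J(x,0)|\ge c\quad\text{for all }x\in\Omega. \tag{5.1}$$

Fix $N=n+m$. Call a word *alternating* if it has length $2N$ and its exponents alternate in sign. There are two such words. The next lemma is the source of all uniformity in the proof.

LEMMA 5.2. *Let $\Gamma$ be an alternating word. If $J'$ is a minor of any word and $|\beta'|\le m$, then*

$$\partial_\tau^{\beta'}J'(x,0)\equiv\partial_\tau^\beta J(x,0)$$

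*for some minor $J$ of $\Gamma$ and some $\beta$ with $|\beta|=|\beta'|$.*

*Proof.* In forming the left side, at most $n+|\beta'|\le N$ of the blocks $t^i$ are differentiated. The other blocks may be set equal to $0$ beforehand, which deletes their factors. So we may assume that the word has length at most $N$.

Split the factors of $\Gamma$ into $N$ consecutive pairs. Each pair contains both exponents. In the $i$-th pair keep the factor that matches the $i$-th factor of the given word, and set all other blocks of $\Gamma$ equal to $0$. This turns $\Gamma$ into the given word, with its variables renamed. □

For $x\in\Omega$ and $0<\delta\le1$ define

$$\Lambda=\Lambda(x,\delta)=\max_{J,\ |\beta|\le m}\delta^{|\beta|}\,|\partial_\tau^\beta J(x,0)|, \tag{5.2}$$

where $J$ runs over the minors of *all* words. By Lemma 5.2, each alternating word has a minor that attains the maximum. By (5.1), $\Lambda\ge c\delta^m$.

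LEMMA 5.3. *Let $J$ be a minor of a word. The functions $\tau\mapsto\Lambda^{-1}J(x,\delta\tau)$ are bounded in $C^{m+1}$ of the unit ball, uniformly for $x\in\Omega$ and $0<\delta\le1$.*

*Proof.* By (5.2), the derivatives of order at most $m$ are bounded by $1$ at $\tau=0$. Those of order $m+1$ are bounded everywhere by $C\delta^{m+1}/\Lambda\le C/c$. Apply Taylor's theorem. □

PROPOSITION 5.4. *There exist $\rho\in(0,\frac12)$ and $C$ such that*

$$\Big|\int(U_sf-f)(\Gamma(x,\delta\tau))\,\Phi(\tau)\,d\tau\Big|\le C\,(|s|/\delta)^{1/(3m)}\|\Phi\|_{\rm Lip}\sup|f|$$

*whenever $\Gamma$ is alternating, $x\in\Omega$, $0<\delta\le1$, $s\in\mathbb R^k$, $f$ is bounded and Borel, and $\Phi$ is Lipschitz and supported in $|\tau|\le\rho$.*

*Proof.* Choose a unit vector $\omega$ with $s=|s|\omega$, and put

$$F(\tau,u)=\gamma_{\delta u\omega}(\Gamma(x,\delta\tau)).$$

Choose a minor $J$ of $\Gamma$ and a multi-index $\beta$ attaining (5.2). Number the coordinates so that $J$ is formed with $\tau_1,\dots,\tau_n$. Let

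$$g=\delta^{-n}\Lambda^{-1}\det(\partial_{\tau_1}F,\dots,\partial_{\tau_n}F).$$

For $i\le n$ define $g_i$ in the same way, with the $i$-th column replaced by $\partial_uF$. Put $g_i=0$ for $i>n$. Cramer's identity, which holds also for singular matrices, gives (1.1).

Each of $g,g_1,\dots,g_n$ is $\Lambda^{-1}$ times a linear combination, with coefficients $1$ or components of $\omega$, of minors of the word $\gamma_t\circ\Gamma$ evaluated at $(x,\delta\tau,\delta u\omega)$. By Lemma 5.3 their $C^{m+1}$ norms are bounded independently of $x,\delta,\omega$. Also $g(\tau,0)=\Lambda^{-1}J(x,\delta\tau)$, so $|\partial_\tau^\beta g(0,0)|=1$.

Proposition 1.2 now provides $\rho$, and gives the estimate when $u=|s|/\delta\le\rho$. For $|s|/\delta>\rho$ the estimate is trivial. □

## Part 3. Analytic theory

### 6. Statements and reduction to dyadic averages

Let $\psi\in C_0^\infty(\mathbb R^n)$. Let $\gamma$ be $C^\infty$ near $\operatorname{supp}\psi\times\{|t|\le a\}$, with $\gamma_0(x)\equiv x$. As in [8], we assume that each $\gamma_t$ with $|t|\le a$ is a diffeomorphism of a neighborhood of $\operatorname{supp}\psi$ onto its image; this holds when $a$ is small. Let $K\in C^1(\mathbb R^k\setminus\{0\})$ be homogeneous of degree $-k$, with mean zero on the unit sphere.

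THEOREM 6.1. *Suppose that $(\mathcal C)$ holds at each point of $\operatorname{supp}\psi$. Then the operator $T$, defined on $C^1_0$ by (0.1), extends boundedly to $L^p(\mathbb R^n)$ for $1<p<\infty$.*

THEOREM 6.2. *Under the same hypothesis, the operator $M$ of (0.2) is bounded on $L^p(\mathbb R^n)$ for $1<p\le\infty$.*

Since $(\mathcal C_J)$ is an open condition, this includes the case where $(\mathcal C)$ is assumed only at $x_0$ and $\psi$ is supported near $x_0$.

Both theorems follow from one local statement. Fix $x_0$ and adopt the setting of Section 5, including the modified $\gamma$. Put $b=\rho/\sqrt{2N}$.

*Definition* 6.3. An *average* of scale $\delta\in(0,1]$ and size $A$ is an operator

$$Sf(x)=\int f(\gamma_{\delta t}^{e}(x))\,\phi(x,t)\,dt,\qquad e=\pm1,$$

whose amplitude satisfies $\|\phi\|_{\rm Lip}\le A$, and vanishes unless $|t|\le b$ and both $x$ and $\gamma^e_{\delta t}(x)$ lie in $\Omega$.

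PROPOSITION 6.4. *For $0\le j\le j_0$ let $S_j$ be an average of scale $2^{-j}$ and size $A$. With constants independent of $j_0$:*

(a) $\big\|\max_j|S_jf|\big\|_p\le C\|f\|_p$ *for $1<p\le\infty$.*

(b) *If also $|S_j1|\le A2^{-j}$ for all $j$, then $\big\|\sum_jS_jf\big\|_p\le C\|f\|_p$ for $1<p<\infty$.*

*Proof of Theorems* 6.1 *and* 6.2, *given the proposition.* For the original $\gamma$, the operator

$$Rf(x)=|\psi(x)|\int_{|t|\le a}|f(\gamma_t(x))|\,dt$$

is bounded on every $L^p$, by Minkowski's inequality and a change of variables.

By a partition of unity we may assume that $\psi$ is supported in a small neighborhood of a point $x_0$ at which $(\mathcal C_J)$ holds. Take a radial $\zeta\in C_0^\infty(\mathbb R^k)$ with $\zeta\ge0$ and $\zeta=1$ near $0$, supported in $|t|\le b'$, where $b'<\min(a,b)$. If the neighborhood and $b'$ are small enough, then on $\operatorname{supp}\psi\times\{|t|\le b'\}$ the original and modified $\gamma$ agree and take values in $\Omega$.

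Let $A_j$ be the average of scale $2^{-j}$ with $e=1$ and amplitude $|\psi(x)|\zeta(t)$. Then

$$Mf\le C\sup_{j\ge0}A_j|f|+C\,Rf,$$

so (a) and monotone convergence give Theorem 6.2.

Let $T_j$ be the corresponding average with amplitude $\psi(x)K(t)(\zeta(t)-\zeta(2t))$. Then $T_j1=0$. For $f\in C_0^1$, the homogeneity and cancellation of $K$ give

$$\sum_{j=0}^{j_0}T_jf(x)=\psi(x)\int\big[f(\gamma_t(x))-f(x)\big]K(t)\big(\zeta(t)-\zeta(2^{j_0+1}t)\big)\,dt.$$

As $j_0\to\infty$ this converges pointwise, and the limit differs from $Tf$ by at most $C\,Rf$. So (b) and Fatou's lemma give Theorem 6.1. □

It remains to prove Proposition 6.4. Fix a ball $B\supset\Omega$ outside which every $\gamma_t$ is the identity, so that $\gamma_t(B)=B$. From now on all operators act on functions on $B$, and $\|\cdot\|$ is the $L^2(B)$ norm or operator norm. Constants $C$ may depend on the data of Section 5 and on $A$ and $p$, but not on $\delta$, $j$ or $j_0$.

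### 7. The smoothing estimate

The operators $U_s^{\pm1}$, and hence all averages of size $A$, are uniformly bounded on $L^p$ for $1\le p\le\infty$. A change of variables shows that the adjoint of an average $S$ is an average of the same scale, with exponent $-e$, size at most $CA$, and amplitude

$$\phi^*(y,t)=\overline{\phi(\gamma_{\delta t}^{-e}(y),t)}\,\det D_y\gamma_{\delta t}^{-e}(y)=\overline{\phi(y,t)}+O(\delta).$$

In particular

$$S^*1=\overline{S1}+O(\delta). \tag{7.1}$$

Put $\varepsilon=1/(24mN)$.

PROPOSITION 7.1. *If $S$ is an average of scale $\delta$ and size $A$, then for all $s\in\mathbb R^k$,*

$$\|(U_s-I)S\|\le C\min(1,|s|/\delta)^{2\varepsilon}.$$

*Proof.* We may assume $u=|s|/\delta\le1$. Multiplying out gives

$$(S^*S)^Nf(x)=\int f(\Gamma(x,\delta\tau))\,\Phi(x,\tau)\,d\tau,$$

where $\Gamma$ is alternating. Here $\Phi$ is a product of $2N$ factors $\phi^*(y_{i-1},t^i)$ or $\phi(y_{i-1},t^i)$, with $y_0=x$ and $y_i=\gamma_{\delta t^i}^{e_i}(y_{i-1})$. Thus $\|\Phi(x,\cdot)\|_{\rm Lip}\le C$, and $\Phi$ vanishes unless $x\in\Omega$ and $|\tau|\le\rho$.

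By Proposition 5.4, the operator $(S^*S)^N(U_s-I)$ has norm at most $Cu^{1/(3m)}$ on $L^\infty$. Its norm on $L^1$ is at most $C$, so its norm on $L^2$ is at most $Cu^{1/(6m)}$.

Let $\|f\|=1$ and $h=(U_s-I)f$. Hölder's inequality for the spectral measure of $S^*S$ (compare [7], [11]) gives

$$\|Sh\|^2\le\langle(S^*S)^Nh,h\rangle^{1/N}\|h\|^{2-2/N}\le Cu^{1/(6mN)}.$$

That is, $\|S(U_s-I)\|\le Cu^{2\varepsilon}$.

Finally, $U_sU_s^*$ is multiplication by $1/\det D_x\gamma_s=1+O(|s|)$, and

$$U_s^*-I=(U_sU_s^*-I)-(U_s-I)U_s^*.$$

Since $|s|\le u$, it follows that $\|S(U_s^*-I)\|\le Cu^{2\varepsilon}$. Apply this with $S^*$ in place of $S$, and take adjoints. □

Curvature will enter the rest of the proof only through this proposition.

### 8. The semigroup; $L^2$ estimates

Put $r_j=2^{-\varepsilon j}$ for $j\ge0$, and define

$$L=\sum_{j=0}^{j_0}r_j^{-1}\int_{|t|\le1}(U_{2^{-j}t}-I)^*(U_{2^{-j}t}-I)\,dt,\qquad P_r=e^{-rL},\qquad H=I+L.$$

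The operator $L$ is bounded on every $L^p$, with a norm that depends on $j_0$. It is self-adjoint, satisfies $L1=0$, and has the nonnegative quadratic form

$$\langle Lf,f\rangle=\sum_{j=0}^{j_0}r_j^{-1}\int_{|t|\le1}\|U_{2^{-j}t}f-f\|^2\,dt. \tag{8.1}$$

In the expansion $(U_s-I)^*(U_s-I)=(U_s^*U_s+I)-U_s-U_s^*$, the first term is multiplication by a bounded function, while $U_s$ and $U_s^*$ are given by positive kernels. Hence $Q=I-L/\sigma$ is a Markov kernel for a large enough number $\sigma$. The same is then true of

$$P_r=e^{-\sigma r}\sum_{l\ge0}\frac{(\sigma r)^l}{l!}Q^l.$$

Thus Proposition 2.1 applies, with constants independent of $j_0$. Define $D_l$ as there, and put $D_l=0$ for $l<0$. Since $L$ is bounded, $\sum_lD_l=I$, with absolute convergence in the operator norm of each $L^p$.

The next lemma plays the part of the usual Fourier transform estimates near zero and near infinity.

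LEMMA 8.1. *Let $0\le j\le j_0$. Let $S$ be either $P_{r_j}$ or an average of scale $2^{-j}$ and size $A$. Then*

$$\|Sf-(S1)f\|\le C\|(r_jH)^{1/2}f\|,\qquad\|Sf\|\le C\|(r_jH)^{-1/2}f\|.$$

*Proof.* For $\lambda\ge0$, $0<r\le1$ and $y=r(1+\lambda)$ we have

$$1-e^{-r\lambda}\le\min(1,y)\le y^{1/2},\qquad e^{-r\lambda}\le\min(1,y^{-1})\le y^{-1/2}. \tag{8.2}$$

By the spectral theorem this settles the case $S=P_{r_j}$.

Now let $S$ be an average. Note that $\|U_s^{-1}f-f\|\le C\|U_sf-f\|$. So for either exponent $e$, the Cauchy-Schwarz inequality and (8.1) give

$$\|Sf-(S1)f\|^2\le C\int_{|t|\le1}\|U_{2^{-j}t}f-f\|^2\,dt\le Cr_j\langle Hf,f\rangle.$$

This is the first inequality. Next, by (8.1) and Proposition 7.1 applied to $S^*$,

$$\|H^{1/2}S^*f\|^2\le C\Big(1+\sum_{i\ge0}2^{\varepsilon i}\min(1,2^{j-i})^{4\varepsilon}\Big)\|f\|^2\le Cr_j^{-1}\|f\|^2.$$

Taking adjoints gives $\|SH^{1/2}\|\le Cr_j^{-1/2}$, which is the second inequality. □

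LEMMA 8.2. *Suppose that operators $E_j$, $0\le j\le j_0$, satisfy*

$$\|E_jf\|\le C\|(r_jH)^{\pm1/2}f\|\quad\text{for both signs.} \tag{8.3}$$

*Then for every $\nu\in\mathbb Z$,*

$$\Big(\sum_j\|E_jD_{j+\nu}f\|^2\Big)^{1/2}\le C2^{-\varepsilon|\nu|/2}\|f\|.$$

*Proof.* Write $D_l=\theta_l(L)$ and $y_l=r_l(1+\lambda)$. For $l\ge0$ and $\lambda\ge0$,

$$0\le\theta_l(\lambda)\le\min(y_l,y_l^{-1}).$$

Indeed $\theta_l\le e^{-r_l\lambda}\le y_l^{-1}$ by (8.2). Also $\theta_0\le1\le y_0$, and $\theta_l\le(r_{l-1}-r_l)\lambda\le y_l$ for $l\ge1$. Since the $y_l$ form a geometric progression, $\sum_ly_l^{\pm1}\theta_l(\lambda)^2\le C$ uniformly in $\lambda$.

Now $r_j=2^{\varepsilon\nu}r_{j+\nu}$ whenever $j+\nu\ge0$. Use (8.3) with the sign for which $\pm\nu\le0$. The spectral theorem gives

$$\sum_j\|E_jD_{j+\nu}f\|^2\le C2^{-\varepsilon|\nu|}\sum_{l\ge0}\|(r_lH)^{\pm1/2}D_lf\|^2\le C2^{-\varepsilon|\nu|}\|f\|^2.\qquad\square$$

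### 9. The $L^p$ estimates

Fix $1<p\le2$, and let $q=2p/(p+1)\in(1,p)$ as in Lemma 2.2.

*Proof of Proposition* 6.4(a). Replacing each amplitude by its modulus, we may assume that the $S_j$ are positive operators. Let $\kappa$ be the best constant in the inequality $\|\max_jS_j|f|\|_p\le\kappa\|f\|_p$. It is finite because there are finitely many $j$. Put

$$E_j=S_j-(S_j1)P_{r_j}=\big(S_j-(S_j1)I\big)+(S_j1)(I-P_{r_j}).$$

By Lemma 8.1 these operators satisfy (8.3). Consider the maps

$$\mathcal G_\nu f=(E_jD_{j+\nu}f)_{0\le j\le j_0}.$$

By Lemma 8.2, the norm of $\mathcal G_\nu$ from $L^2$ to $L^2(\ell^2)$ is at most $C2^{-\varepsilon|\nu|/2}$.

Next apply Lemma 2.2 with the majorants $G_j=S_j+CP_{r_j}$. By Proposition 2.1 their maximal operator has norm at most $\kappa+C$ on $L^p$. Combining the lemma with the square function estimate of Proposition 2.1, we find that the norm of $\mathcal G_\nu$ from $L^q$ to $L^q(\ell^2)$ is at most $C(1+\kappa)^{1/2}$.

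Since $q<p\le2$, interpolation gives $\varepsilon'>0$, independent of $j_0$, such that

$$\|\mathcal G_\nu f\|_{L^p(\ell^2)}\le C(1+\kappa)^{1/2}\,2^{-\varepsilon'|\nu|}\|f\|_p.$$

But $S_jf=(S_j1)P_{r_j}f+\sum_\nu E_jD_{j+\nu}f$. Take the maximum over $j$, use Proposition 2.1 on the first term, and sum in $\nu$. The result is

$$\kappa\le C+C(1+\kappa)^{1/2},$$

so $\kappa\le C$. The case $p=\infty$ is trivial, and $2<p<\infty$ follows by interpolation. □

*Proof of Proposition* 6.4(b). By (7.1) the adjoints $S_j^*$ satisfy the same hypotheses as the $S_j$, with $CA$ in place of $A$. So by duality it suffices to treat $1<p\le2$. Since $2^{-j}\le r_j^{1/2}$ and $H\ge I$, Lemma 8.1 shows that both $S_j$ and $S_j^*$ satisfy (8.3). Write

$$\sum_jS_j=\sum_{\mu,\nu\in\mathbb Z}T_{\mu\nu},\qquad T_{\mu\nu}=\sum_jD_{j+\mu}S_jD_{j+\nu}.$$

The $D_l$ are self-adjoint. Hence for $1<s<\infty$, Hölder's inequality and Proposition 2.1 give

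$$|\langle T_{\mu\nu}f,g\rangle|=\Big|\sum_j\langle S_jD_{j+\nu}f,D_{j+\mu}g\rangle\Big|\le C_s\big\|(S_jD_{j+\nu}f)_j\big\|_{L^s(\ell^2)}\|g\|_{s'}. \tag{9.1}$$

With $s=2$, Lemma 8.2 yields $\|T_{\mu\nu}\|\le C2^{-\varepsilon|\nu|/2}$. The same argument applied to $T_{\mu\nu}^*$ yields $\|T_{\mu\nu}\|\le C2^{-\varepsilon|\mu|/2}$. Therefore

$$\|T_{\mu\nu}\|_{L^2\to L^2}\le C2^{-\varepsilon(|\mu|+|\nu|)/4}.$$

Now take $s=q$ in (9.1). Let $G_j$ be obtained from $S_j$ by replacing its amplitude by the modulus. By part (a), Lemma 2.2 applies to the $S_j$ with $\kappa\le C$. Together with Proposition 2.1 this gives

$$\|T_{\mu\nu}\|_{L^q\to L^q}\le C.$$

By interpolation, $\|T_{\mu\nu}\|_{L^p\to L^p}\le C2^{-\varepsilon'(|\mu|+|\nu|)}$ for some $\varepsilon'>0$. Summing over $\mu$ and $\nu$ proves (b). □

This completes the proof of Theorems 6.1 and 6.2.

### 10. Complements and remarks

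(1) Proposition 6.4(b) allows the amplitudes to vary with $x$ and $j$. It therefore covers kernels $\sum_j2^{jk}\phi_j(x,2^jt)$ in which the $\phi_j$ have small support, uniformly bounded Lipschitz norms, and mean zero in $t$. This is the form to which the variable kernels of [8, §21] are reduced there.

(2) Once (5.1) is assumed, Sections 5–9 use only $m+2$ derivatives of $\gamma$. So the two theorems hold for $\gamma\in C^{m+2}$ satisfying (5.1) near each point of $\operatorname{supp}\psi$.

(3) The lower bound $\Lambda\ge c\delta^m$ is essential in Lemma 5.3. We make no claim about the further results of [22] and [19], which allow several parameters, or a bracket condition that holds only along the leaves of a singular foliation.
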